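\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.6em}{\normalfont\bfseries\itshape}}
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-2\baselineskip}{\baselineskip}{\normalfont\large\scshape\centering}}
\makeatother

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\at}[1]{\|#1\|_{\mathrm{at}}}
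\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of delocalization and universality\\ for random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a real symmetric band matrix on a ring of $N$ sites, with independent subgaussian entries and band width $W\ge N^{2/3+a}$ for some $a>0$. We give a short proof of four statements about the bulk of its spectrum.
\begin{enumerate}[(i)]
\item With overwhelming probability, every normalized eigenvector is bounded by $N^{-1/2+\e}$.
\item The eigenvalues follow the semicircle law on all scales above $N^{-1+\e}$.
\item Every eigenvector is equidistributed on the scale $W$, with relative error $N^{1+\e}W^{-3/2}$.
\item The local statistics at any fixed energy are those of the Gaussian orthogonal ensemble.
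\end{enumerate}
This contains the theorems proved by Bourgade, Yau and Yin for $W\ge N^{3/4+a}$, without their fourth moment assumption. The optimal range $W\ge N^{1/2+a}$, known from much longer dynamical arguments, is not reached here. The proof of (i)--(iii) uses no stochastic flow, no hierarchy of resolvent chains, no diagrams and no comparison with a Gaussian ensemble. It rests on one self-improving Hilbert--Schmidt bound for local observables of trace zero, which closes once the self-consistent equation is written as a commutator.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The delocalized phase of band matrices.}
A random band matrix couples $N$ sites on a ring by independent random amplitudes of range $W$. It is a Wigner matrix when $W\sim N$, and it resembles a random Schr\"odinger operator when $W\sim1$. Simulations \cite{CMI} and supersymmetric computations \cite{FM} led to the following picture of the bulk:
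\begin{enumerate}[(i)]
\item if $W\gg\sqrt N$, the eigenvectors are extended and the local spectral statistics are those of the Gaussian orthogonal ensemble (GOE);
\item if $W\ll\sqrt N$, the eigenvectors are localized and the statistics are Poisson.
\end{enumerate}
We discuss only (i); for localization see \cite{Drogin}.

Averaged forms of delocalization were obtained for $W\gg N^{6/7}$ in \cite{EK} and for $W\gg N^{4/5}$ in \cite{EKYY}. Bourgade, Yau and Yin \cite{BYY} proved delocalization of all bulk eigenvectors, the local semicircle law and universality for $W\gg N^{3/4}$. Their proof combines a mean-field reduction \cite{BEYY}, the eigenvector moment flow, four moment matching, and an estimate on a generalized resolvent which occupies two further papers \cite{BYYY,YangYin}.

Later progress came from stochastic flows. After \cite{DY}, Yau and Yin \cite{YY} reached $W\ge N^{1/2+a}$ for a complex Gaussian block model by analyzing a hierarchy of resolvent loops. Erd\H os and Riabov \cite{ER} obtained this range for general variance profiles and entries in both symmetry classes. They propagate a hierarchy of averaged and isotropic chains, alternating between a flow and a Green's function comparison. For complex Gaussian block models, Ghosal and Remy \cite{GR} have since treated the critical window, and Lai and Yang \cite{LY} have closed the flow in dimension two using only loops of length one and two.

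Our purpose is to show that the theorems of \cite{BYY} have a direct proof of a few pages. In view of \cite{ER}, what is new here is the proof and not the range of $W$.

\subsection{Local observables and quantum unique ergodicity.}
Call \emph{atom} a real diagonal matrix $A$ of trace zero, bounded by $1/W$ and supported on $2W$ consecutive sites. Let $G=(H-z)^{-1}$, $\eta=\im z$ and $R=|G|^{1/2}$. Our main estimate states that, up to a factor $N^\e$ and for all $\eta\ge1/N$,
\begin{equation}\label{goal}
\|RAR\|_{\HS}\lesssim W^{-1/2}.
\end{equation}
This is a local form of quantum unique ergodicity (QUE): neighboring blocks carry almost the same mass. The average $P$ over a block of $W$ sites differs from the global average $1/N$ by about $N/W$ atoms, so \eqref{goal} gives
$$
\|RPR\|\lesssim\phi:=\frac1{N\eta}+\frac N{W^{3/2}}.
$$
This bound does for band matrices what Ward's identity does for Wigner matrices. It provides the small parameter of the proof, and it is the source of the condition $W\gg N^{2/3}$.

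Patching local QUE estimates along the ring is an idea of \cite{BEYY,BYY}, and the error $N/W^{3/2}$ was predicted in \cite[Remark 4.7]{BYY}. We prove the local estimate directly for $H$, following the approach of Cipolloni, Erd\H os and Schr\"oder to Wigner matrices \cite{CES} (see also \cite{ADXY}). That is, we bound $\tr AG_1AG_2$ in terms of itself, with a gain. The use of $|G|$ to control longer products is borrowed from \cite{CES2}. Operator and Hilbert--Schmidt norms serve a similar purpose in \cite{LY}.

\subsection{The commutator equation.}
One obstacle separates this plan from the Wigner case. Let $S$ be the matrix of variances, $m$ the Stieltjes transform of the semicircle law, and $d$ the diagonal of $Y=GAG^*$. After integration by parts, each of the identities
\begin{equation}\label{two}
(H-z)Y=AG^*,\qquad Y(H-\bar z)=GA
\end{equation}
gives $(1-|m|^2S)d\approx|m|^2A$, a form of the $T$ equation of \cite{EKYY}. To compute $\tr AY$ one tests this equation against $B=(1-|m|^2S)^{-1}A$. For small $\eta$ the vector $B$ has size $1/W$ all around the ring, so the errors are amplified by $N/W$.

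We use the \emph{difference} of the two identities \eqref{two}, which is the continuity equation for $[H,Y]$. The leading term keeps its form, but the errors are now weighted by $B_x-B_y$ instead of $B_x$. This has two consequences.
\begin{enumerate}[(i)]
\item In dimension one, $B$ is essentially a sawtooth, with total variation $1/W$ up to logarithms. The amplification disappears.
\item The weight is antisymmetric, so it sums to zero locally. The error terms therefore contain one more atom, and they can be estimated by the left side of \eqref{goal} with a gain $\sqrt\phi$.
\end{enumerate}
The argument thus closes at two resolvents, for general entries. The cancellation is related in spirit to the sum-zero property in \cite{YY}, but we do not know of an earlier use of it in this form.

\subsection{The model and results.}
We write $|x|$ for the distance to $0$ in $\Z_N=\Z/N\Z$. An \emph{arc} is a set of consecutive sites.

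\begin{definition}[Band matrix]\label{def:band}
A band matrix of width $W$ is a real symmetric matrix $(H_{xy})_{x,y\in\Z_N}$ with centered entries, independent up to symmetry, whose variances $s_{xy}=f(x-y)$ satisfy $\sum_xf(x)=1$ and
\begin{equation}\label{band}
c_sW^{-1}\mathbf 1_{|x|\le W}\le f(x)\le C_sW^{-1}\mathbf 1_{|x|\le C_sW},\qquad \E e^{c_sWH_{xy}^2}\le C_s
\end{equation}
for fixed constants $c_s>0$, $C_s\ge1$.
\end{definition}

This is the model in which the theorems of \cite{BYY} are stated, with the condition on fourth moments removed. Changing the constants if necessary, we take $W$ to be an integer smaller than $N/2$. Throughout the paper we assume that, for some fixed $a>0$,
\begin{equation}\label{width}
W\ge N^{2/3+a},\qquad\text{so that}\qquad \theta:=NW^{-3/2}\le N^{-3a/2}.
\end{equation}
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, let $\psi_1,\dots,\psi_N$ be real orthonormal eigenvectors, and let $\rho_{\rm sc}(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$. In the following statements $\kappa,\tau,D>0$ are arbitrary and $N$ is large enough.

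\begin{theorem}[Delocalization]\label{thm:deloc}
With probability at least $1-N^{-D}$, we have $\|\psi_k\|_\infty^2\le N^{-1+\tau}$ for all $\kappa N\le k\le(1-\kappa)N$.
\end{theorem}

\begin{theorem}[Local semicircle law]\label{thm:lsc}
For $-2+\kappa\le E_1\le E_2\le2-\kappa$, with probability at least $1-N^{-D}$,
$$
\Big|\#\{k:\lambda_k\in[E_1,E_2]\}-N\int_{E_1}^{E_2}\rho_{\rm sc}\Big|<N^\tau+(E_2-E_1)N^{1-a}.
$$
\end{theorem}

Let $\rho_H^{(k)}$ be the $k$-point correlation function, that is, the $k$-th marginal of the symmetrized law of the eigenvalues.

\begin{theorem}[Universality]\label{thm:univ}
For $k\ge1$ and $O\in C_c^\infty(\R^k)$ there are $c,C>0$ such that, for all $|E|\le2-\kappa$,
$$
\Big|\int_{\R^k}O(\mathbf a)\,\big(\rho_H^{(k)}-\rho_{\rm GOE}^{(k)}\big)\Big(E+\frac{\mathbf a}{N\rho_{\rm sc}(E)}\Big)\rd\mathbf a\Big|\le CN^{-c}.
$$
\end{theorem}

\begin{theorem}[Quantum unique ergodicity]\label{thm:que}
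With probability at least $1-N^{-D}$, for all $k$ with $|\lambda_k|\le2-\kappa$ and all arcs $I$ with $|I|\ge W$,
$$
\Big|\frac N{|I|}\sum_{x\in I}\psi_k(x)^2-1\Big|<N^\tau\theta.
$$
\end{theorem}

These statements imply Theorems 1.2--1.5 of \cite{BYY}. The last one was proved there for Gaussian divisible matrices with $W\ge N^{3/4+a}$, with error $N^{-3a/2+\tau}$; in that range $\theta\le N^{-1/8-3a/2}$.

Apart from textbook facts, Theorems \ref{thm:deloc}, \ref{thm:lsc} and \ref{thm:que} use only the Hanson--Wright inequality. No local law is assumed. Theorem \ref{thm:univ} also uses the universality of Dyson Brownian motion \cite{LSY}, a mean-field result on which \cite{BYY,YY,ER} rely as well.

\subsection{Organization of the paper.}
Section \ref{sec:que} states the main estimate, reduces it to a self-improving bound, and proves the deterministic facts we need about $S$. Section \ref{sec:analysis} proves the self-improving bound. Theorems \ref{thm:deloc}, \ref{thm:lsc} and \ref{thm:que} follow in Section \ref{sec:conseq}, and Theorem \ref{thm:univ} in Section \ref{sec:comp}.

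\section{Quantum unique ergodicity for local observables}\label{sec:que}

\subsection{Notations.}
Constants $c,C$ may depend on $c_s,C_s,a,\kappa$. An event is \emph{overwhelming} if its complement has probability $\OO(N^{-D})$ for every $D$. For deterministic $\Psi$, we write $X\prec\Psi$ or $X=\OO_\prec(\Psi)$ if
$$
(\E|X|^p)^{1/p}\le C_{p,\tau}N^\tau\Psi\qquad\text{for all }p\ge1,\ \tau>0,
$$
uniformly in all deterministic parameters (sites, spectral parameters, observables). Such bounds can be multiplied, summed with deterministic coefficients, and maximized over $N^C$ indices. For variables with polynomially bounded moments and $\Psi\ge N^{-C}$, which is the only case we meet, $X\prec\Psi$ means that $|X|\le N^\tau\Psi$ is overwhelming for every $\tau>0$.

We write $m_X(z)=N^{-1}\tr(X-z)^{-1}$, and $m(z)$ for the Stieltjes transform of $\rho_{\rm sc}$. It satisfies $z+m=-1/m$ and $|m|<1$. For $z,z'$ in the upper half plane with real parts in $[-2+\kappa,2-\kappa]$,
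\begin{equation}\label{mfacts}
|1-m(z)m(z')|\ge c,\qquad\text{and}\qquad\im m(z)\ge c\ \text{ if }\im z\le1.
\end{equation}
Vectors are identified with diagonal matrices and scalars with constant vectors. We put $\langle u,v\rangle=\sum_xu_xv_x$, without conjugation. The Euclidean and operator norms are denoted by $\|\cdot\|$.

\begin{definition}
An atom is a deterministic real vector $A$ with $\sum_xA_x=0$ and $\|A\|_\infty\le1/W$, supported in an arc of at most $2W$ sites. For a complex vector $A$ with zero sum, $\at A$ is the infimum of $\sum_j|c_j|$ over all decompositions $A=\sum_jc_jA_j$ into atoms, with $c_j\in\C$.
\end{definition}

\begin{lemma}\label{lem:atom}
Let $k\ge1$, and let $A$ be supported in an arc of at most $kW$ sites, with $\|A\|_\infty\le1/W$ and $\sum_xA_x=\sigma$. Then $\at{A-\sigma/N}\le C(k^2+|\sigma|N/W)$.
\end{lemma}

\begin{proof}
Let $P_x=W^{-1}\mathbf 1_{\{x+1,\dots,x+W\}}$. If $|x-y|\le W$ then $P_x-P_y$ is an atom, so in general $\at{P_x-P_y}\le1+|x-y|/W$. Cut $A$ into at most $\lceil k\rceil$ consecutive pieces $A^j$, each supported in the support of some $P_{x_j}$, with sums $|\sigma_j|\le1$. Since $\sum_yP_y=1$,
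$$
A-\frac\sigma N=\sum_j(A^j-\sigma_jP_{x_j})+\sum_j\sigma_j(P_{x_j}-P_{x_1})+\frac\sigma N\sum_y(P_{x_1}-P_y).
$$
The three sums have norms $\OO(k)$, $\OO(k^2)$ and $\OO(|\sigma|N/W)$.
\end{proof}

\subsection{Main result.}
For $z=E+\ii\eta$ define the positive matrix
$$
R=R(z)=\big((H-E)^2+\eta^2\big)^{-1/4}.
$$

\begin{theorem}[Local QUE]\label{thm:main}
Uniformly in $|E|\le2-\kappa$, $N^{-1}\le\eta\le1$, sites $x$ and atoms $A$,
$$
(R^2)_{xx}\prec1,\qquad\|RAR\|_{\HS}\prec W^{-1/2},\qquad m_H(z)-m(z)\prec\frac1{N\eta}+\theta.
$$
\end{theorem}

Fix $|E|\le2-\kappa$. For $M\ge1$, let $\cP(\eta,M)$ be the statement that
$$
(R^2)_{xx}\prec M\quad\text{and}\quad\|RAR\|_{\HS}\prec MW^{-1/2}\qquad\text{for all sites $x$ and atoms $A$}.
$$

\begin{proposition}\label{prop:improve}
Fix $0<\e<3a/10$. Let $N^{-1+5\e}\le\eta\le1$ and $1\le M\le N^\e$. Then $\cP(\eta,M)$ implies $\cP(\eta,M^{5/6})$ and $m_H(z)-m(z)\prec(N\eta)^{-1}+M\theta$.
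\end{proposition}

The proposition is proved in Section \ref{sec:analysis}. It implies the theorem by the usual induction on scales (see for instance \cite{BK}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement $\cP(1,1)$ holds because $\|R\|\le1$ when $\eta=1$. For $M\ge1$ we have $R(E+\ii\eta/M)^2\le MR(E+\ii\eta)^2$. Moreover $\|RAR\|_{\HS}^2=\tr R^2AR^2A$, and $\tr XAX'A$ is increasing in each of the positive matrices $X,X'$. Hence
\begin{equation}\label{mono}
\cP(\eta,1)\quad\text{implies}\quad\cP(\eta/M,M).
\end{equation}
For $\eta\ge N^{-1+5\e}$, repeated use of the proposition improves $\cP(\eta,N^\e)$ to $\cP(\eta,N^{\e(5/6)^j})$ for every fixed $j$, hence to $\cP(\eta,1)$. Alternating this with \eqref{mono} at most $1/\e$ times, we obtain $\cP(\eta,1)$, and then the bound on $m_H-m$, for all $\eta\ge N^{-1+5\e}$.

For $N^{-1}\le\eta\le N^{-1+5\e}$, all three bounds follow up to a factor $N^{10\e}$ from \eqref{mono} and $|m_H|\le N^{-1}\tr R^2$. This suffices because $\e$ is arbitrarily small.
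\end{proof}

\subsection{The propagator.}
Let $L=\min(\lceil C_sW\rceil,N)$, so that $H_{xy}=0$ if $|x-y|>L$. An arc is \emph{short} if it has at most $4L$ sites. A \emph{weight} is a deterministic complex array $w_{xy}$ indexed by the pairs with $|x-y|\le L$, and extended by zero to the other pairs.

\begin{definition}
A weight $w$ is local if it is supported in $I\times I$ for a short arc $I$, and
$$
|w_{xy}|\le\frac1W,\qquad\sum_{x,y}w_{xy}s_{xy}=0.
$$
It is admissible if it is a linear combination of local weights with coefficients satisfying $\sum_j|c_j|\le C(\log N)^3$.
\end{definition}

The second part of the next lemma requires no lower bound on $|1-\zeta|$. This is the reason for using the commutator.

\begin{lemma}\label{lem:prop}
Let $S=(s_{xy})$ and $|\zeta|<1$. Let $A$ be an atom and $B=(1-\zeta S)^{-1}A$.
\begin{enumerate}[(i)]
\item If $|1-\zeta|\ge c$, then $\|(1-\zeta S)^{-1}\|_{\infty\to\infty}\le C\log N$ and the weight $w_{xy}=B_x$ is admissible.
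\item In all cases, the weight $w_{xy}=B_x-B_y$ is admissible and $\|B\|_\infty\le C(\log N)^2/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $S$ are $\hat f(p)=\sum_xf(x)\cos px$, for $p\in\frac{2\pi}N\Z\cap(-\pi,\pi]$. Put $\nu_p=\min(1,W|p|)$. From $1\pm\hat f(p)\ge c_sW^{-1}\sum_{|x|\le W}(1\pm\cos px)$ we get
\begin{equation}\label{gap}
-1+c\le\hat f(p)\le1-c\nu_p^2.
\end{equation}

(i) Let $Q=(1+\zeta S)/2$, so that $(1-\zeta S)^{-1}=\frac12\sum_{k\ge0}Q^k$. By \eqref{gap} we have $|1-\zeta\hat f(p)|\ge c$, and the parallelogram law gives $\|Q\|\le1-c$. Since $\|Q\|_{\infty\to\infty}\le1$,
$$
\|Q^k\|_{\infty\to\infty}\le q_k:=\min\big(1,\sqrt N(1-c)^k\big).
$$
This proves the first claim. The vector $Q^kA$ has zero sum and is supported in an arc of $\OO((k+1)W)$ sites. By Lemma \ref{lem:atom}, $\at B\le C\sum_k(k+1)^2q_k\le C(\log N)^3$. Finally, $w_{xy}=A'_x$ is a local weight for every atom $A'$, because $\sum_ys_{xy}=1$.

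(ii) Partition the ring into consecutive arcs $I_j$ with between $L$ and $2L$ sites. For a vector $u$ let
$$
\osc_ju=\max_{x,y\in I_j\cup I_{j+1}}|u_x-u_y|,\qquad V(u)=\sum_j\osc_ju.
$$
Clearly $V(A)+V(SA)\le C/W$. The Fourier transform of the atom satisfies $|\hat A(p)|\le C\nu_p$, and $|e^{\ii px}-e^{\ii py}|\le C\nu_p$ if $|x-y|\le4L$. Hence, for $k\ge2$,
$$
\osc_j(S^kA)\le\frac CN\sum_p\nu_p^2|\hat f(p)|^k
\le\frac CN\sum_p(Wp)^2e^{-ck(Wp)^2}+\frac{Ce^{-ck}}N\sum_p\hat f(p)^2\le\frac C{Wk^{3/2}}.
$$
Here we separated $|p|\le1/W$ from $|p|>1/W$, and used \eqref{gap} and $N^{-1}\sum_p\hat f(p)^2=\sum_xf(x)^2\le C/W$.

By Hoeffding's inequality for the random walk with step distribution $f$, we have $|S^kA|\le N^{-10}$ at distance more than $L\sqrt k\log N$ from the support of $A$. Only $\OO(\sqrt k\log N)$ arcs come closer than this. So $V(S^kA)\le C\log N/(Wk)$ for $2\le k\le N^2$. For $k>N^2$ we use $V(S^kA)\le CN/(Wk^{3/2})$. Summing the series $B=\sum_k\zeta^kS^kA$ gives
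$$
V(B)\le C(\log N)^2/W.
$$
As $B$ has zero sum, this also bounds $\|B\|_\infty$.

Now assign each unordered pair $\{x,y\}$ with $|x-y|\le L$ to one index $j$ such that $x,y\in I_j\cup I_{j+1}$. The restriction of $B_x-B_y$ to the pairs assigned to $j$ is antisymmetric, so its sum against $s_{xy}$ vanishes. It is therefore $W\osc_jB$ times a local weight, and these coefficients add up to $WV(B)$.
\end{proof}

\section{Analysis of the self-consistent equations}\label{sec:analysis}

In this section we prove Proposition \ref{prop:improve}. We fix $E,\eta,M$ as in its statement, assume $\cP(\eta,M)$, and set
$$
R=R(E+\ii\eta),\qquad\xi_x=R\mathbf e_x,\qquad\Xi=MW^{-1/2},\qquad\phi=\frac1{N\eta}+M\theta,
$$
where $\mathbf e_x$ are the coordinate vectors. Since $\phi\le2N^{-4\e}$, we have
\begin{equation}\label{params}
W^{-1/2}\le\Xi\le\phi,\qquad M^3\phi\le2N^{-\e},\qquad\sqrt\phi\le N^{-\e}\le M^{-1}.
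\end{equation}
The letters $G,G_0,G_1,\dots$ denote resolvents of $H$ at points $E\pm\ii\eta'$ with $\eta\le\eta'\le1$, and $m,m_0,m_1,\dots$ the corresponding values of $m$. By the spectral theorem, every resolvent with $\eta'\ge\eta$ factorizes as
\begin{equation}\label{RUR}
G=RUR,\qquad\|U\|\le1.
\end{equation}
Conversely, by considering for each eigenvalue the dyadic scale of its distance to $E$,
\begin{equation}\label{dyadic}
R^2\le1+4\sum_{j\ge0:\ 2^j\eta\le1}\im G(E+\ii2^j\eta).
\end{equation}

\subsection{A priori estimates.}
By linearity, $\|RAR\|_{\HS}\prec\at A\,\Xi$ for any deterministic $A$ with zero sum. Let $I$ be a short arc and $P=W^{-1}\mathbf 1_I$. Lemma \ref{lem:atom} and $\|R^2\|\le1/\eta$ give $\|RPR\|\prec(N\eta)^{-1}+\Xi N/W=\phi$. Thus, for any matrix or row vector $T$, possibly random,
\begin{equation}\label{ward}
\frac1W\sum_{x\in I}\|T\xi_x\|^2=\tr T(RPR)T^*\le\OO_\prec(\phi)\,\|T\|_{\HS}^2.
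\end{equation}
With \eqref{ward} in place of Ward's identity, the diagonal entries are handled as for generalized Wigner matrices \cite{EYY}.

\begin{lemma}\label{lem:diag}
We have $\|\xi_x\|\prec1$ and $G_{xx}-m\prec\sqrt\phi$.
\end{lemma}

\begin{proof}
In this proof $G$ is evaluated at $z'=E+\ii\eta'$ with $\eta\le\eta'\le N$. Put
$$
v_x=G_{xx}-m,\qquad\Upsilon_x=1+z'G_{xx}+G_{xx}\sum_ys_{xy}G_{yy}.
$$
Since $z'+m=-1/m$,
\begin{equation}\label{sce}
\big((1-m^2S)v\big)_x=m\big(v_x(Sv)_x-\Upsilon_x\big).
\end{equation}
Let $G^{(x)}$ be the resolvent of $H$ with row and column $x$ removed. Let $h=(H_{xy})_{y\ne x}$ and $q=h^TG^{(x)}h-\sum_{y\ne x}s_{xy}G^{(x)}_{yy}$. Schur's formulas
$$
1/G_{xx}=H_{xx}-z'-h^TG^{(x)}h,\qquad G_{xx}G^{(x)}_{yy'}=G_{xx}G_{yy'}-G_{yx}G_{xy'}
$$
give $\Upsilon_x=G_{xx}(H_{xx}-q)+\sum_ys_{xy}G_{xy}^2$.

Let $I=\{y:|y-x|\le L\}$. From $\|\xi_y\|^2\prec M$, \eqref{RUR} and \eqref{ward} we get $G_{yy'}\prec M$ and $W^{-1}\sum_{y\in I}|G_{yy'}|^2\prec M\phi$. The Hanson--Wright inequality \cite{RV} states that a quadratic form with matrix $Q$ in independent centered variables with subgaussian norms at most $K$ deviates from its mean by more than $tK^2\|Q\|_{\HS}$ with probability at most $Ce^{-ct}$. We apply it conditionally on $G^{(x)}$, with $K=CW^{-1/2}$:
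$$
|G_{xx}q|\le\OO_\prec(W^{-1})\Big(\sum_{y,y'\in I}|G_{xx}G_{yy'}-G_{yx}G_{xy'}|^2\Big)^{1/2}\prec M\sqrt{M\phi}.
$$
Hence $\Upsilon_x\prec(M^3\phi)^{1/2}$. Since $\Upsilon$ is $N^C$-Lipschitz in $\eta'$, the same bound holds for $\Upsilon_*=\sup_{\eta'}\|\Upsilon\|_\infty$.

By \eqref{sce}, \eqref{mfacts} and Lemma \ref{lem:prop} (i),
$$
\|v\|_\infty\le C\log N\,(\|v\|_\infty^2+\Upsilon_*).
$$
So either $\|v\|_\infty\le2C\Upsilon_*\log N$ or $\|v\|_\infty\ge(2C\log N)^{-1}$. By \eqref{params}, these two ranges are disjoint on an overwhelming event. At $\eta'=N$ we have $\|v\|_\infty\le2/N$, so by continuity the first alternative holds for all $\eta'$. Thus $v_x\prec(M^3\phi)^{1/2}$.

In particular $G_{xx}\prec1$, and \eqref{dyadic} yields $\|\xi_x\|^2=(R^2)_{xx}\prec1$. Repeating the argument with this bound in place of $\|\xi_x\|^2\prec M$ gives $v_x\prec\sqrt\phi$.
\end{proof}

A \emph{chain of order} $k\ge0$ is a product $Y=G_0A_1G_1\cdots A_kG_k$, where the $A_j$ are atoms. Only $k\le2$ will occur. Transposes and complex conjugates of chains are chains. By \eqref{RUR}, we can write $Y=R\widetilde YR$ with $\widetilde Y=U_0(RA_1R)U_1\cdots(RA_kR)U_k$. Therefore
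\begin{equation}\label{chain}
\|\widetilde Y\|\prec\Xi^k,\qquad Y_{xy}=\xi_x^T\widetilde Y\xi_y\prec\Xi^k,\qquad\text{and}\qquad\|\widetilde Y\|_{\HS}\prec\Xi^k\ \text{ if }k\ge1.
\end{equation}

Summation against a local weight inserts one more atom. Indeed, let $w$ be local on $I\times I$, and write
\begin{equation}\label{split}
w_{xy}s_{xy}=\frac1W\big(A^x_y+A'_x\big)\quad(x,y\in I),\qquad\text{where}\quad A'_x=\frac W{|I|}\sum_yw_{xy}s_{xy}.
\end{equation}
The vectors $A^x$ and $A'$, extended by zero outside $I$, have zero sum and entries $\OO(1/W)$. By Lemma \ref{lem:atom}, $\at{A^x}+\at{A'}\le C$. For any two vectors $u,u'$ we obtain
\begin{equation}\label{diagpair}
\sum_{x,y}w_{xy}s_{xy}u_xu'_y=\frac1W\sum_{x\in I}u_x\langle A^x,u'\rangle+\langle A',u\rangle\frac1W\sum_{y\in I}u'_y.
\end{equation}
For off-diagonal entries the same splitting gives the following bound.

\begin{lemma}\label{lem:pair}
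Let $w$ be admissible, and let $Y,Y'$ be chains of orders $k,k'$. Then
$$
\sum_{x,y}w_{xy}s_{xy}Y_{yx}Y'_{yx}\prec
\begin{cases}\Xi&\text{if }k=k'=0,\\ \sqrt\phi\,\Xi^{k+k'+1}&\text{if }k'\ge1.\end{cases}
$$
The sum of the terms with $x=y$ obeys the same bound.
\end{lemma}

\begin{proof}
We may assume that $w$ is local. By \eqref{split}, the sum equals
$$
\frac1W\sum_{x\in I}(Y^TA^xY')_{xx}+\frac1W\sum_{y\in I}(YA'Y'^T)_{yy}.
$$
The first term is at most
$$
\max_{x\in I}\big(\|\xi_x\|\,\|\widetilde Y\|\,\|RA^xR\|\big)\cdot\frac1W\sum_{x\in I}\|\widetilde Y'\xi_x\|.
$$
The maximum is $\OO_\prec(\Xi^{k+1})$. The average is $\OO_\prec(1)$ if $k'=0$. If $k'\ge1$ it is $\OO_\prec(\sqrt\phi\,\Xi^{k'})$, by Cauchy--Schwarz, \eqref{ward} and \eqref{chain}. The second term has the same form with transposed chains. The terms with $x=y$ contribute $\OO_\prec(W^{-1}\Xi^{k+k'})$, and $W^{-1}\le\sqrt\phi\,\Xi$.
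\end{proof}

\subsection{Integration by parts.}
Let $\partial_{xy}$ be the derivative in the variable $H_{xy}=H_{yx}$. For a function $F$ of $H$, let $[F]_{xy}$ be the supremum of $|F|$ over the matrices obtained by multiplying this variable by a number in $[0,1]$. Taylor expansion of $F$ and $\partial_{xy}F$ at $H_{xy}=0$ gives
\begin{equation}\label{ibp}
\big|\E H_{xy}F-s_{xy}\E\partial_{xy}F\big|\le C\,\E\big(|H_{xy}|^3+W^{-3/2}\big)[\partial_{xy}^2F]_{xy}.
\end{equation}
So the quantity
$$
\cD_w(Y)=\sum_{x,y}w_{xy}\big(H_{xy}Y_{yx}-s_{xy}\partial_{xy}Y_{yx}\big)
$$
is almost centered. The next lemma is a recursive moment estimate in the manner of \cite{LS,HKR}. It needs no cumulant beyond the variance.

\begin{lemma}\label{lem:moment}
Let $Y$ be a chain of order $k\le1$, let $A$ be a deterministic real vector, and let $Z$ be $\tr AY$ plus a deterministic constant of size $\OO(1)$. Let $w$ be a weight with $\sum|w_{xy}|\prec W$. Let $\alpha,\delta\in(0,1]$ satisfy
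$$
\|RAR\|\prec\alpha,\qquad\delta^3\alpha\ge W^{-1/2},
$$
and put $\Delta=\delta\alpha\Xi^k$. Then $Z\prec\Delta$, provided that
\begin{enumerate}[(a)]
\item $Z-\cD_w(Y)\prec\Delta$;
\item $\sum_{x,y}w_{xy}s_{xy}Y_{yx}\partial_{xy}Z\prec\Delta^2$, and likewise with $\bar Z$ in place of $Z$.
\end{enumerate}
Condition (b) is automatic if $A$ is an atom, $w$ is admissible, $\alpha\ge\Xi$ and $\delta^2\ge\sqrt\phi$.
\end{lemma}

\begin{proof}
Let $H'$ be any of the matrices in the definition of $[\,\cdot\,]=[\,\cdot\,]_{xy}$. Then $\|R(H'-H)R\|\le2|H_{xy}|\|\xi_x\|\|\xi_y\|\prec W^{-1/2}$. If $G=RUR$, the corresponding resolvent of $H'$ is
\begin{equation}\label{pert}
RU'R,\qquad U'=\big(1+UR(H'-H)R\big)^{-1}U.
\end{equation}
On an overwhelming event, $\|U'\|\le2$ for all such $H'$. So the entry bounds in \eqref{chain} hold uniformly in $H'$.

A derivative $\partial_{xy}$ opens a trace into matrix entries, or cuts an entry into a product of two entries. In each resulting term, every diagonal matrix occurs exactly as often as before. With $b=\alpha\Xi^k$ we deduce
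$$
[\partial_{xy}^rY_{yx}]\prec\Xi^k\quad(r=0,1,2),\qquad[\partial_{xy}^rZ]\prec b\quad(r=1,2).
$$
In particular $[Z]\le|Z|+\OO_\prec(W^{-1/2}b)\le|Z|+\OO_\prec(\Delta)$.

Let $p\ge2$ be an integer and $\Phi=Z^{p-1}\bar Z^p$. By (a), and by \eqref{ibp} with $F=Y_{yx}\Phi$,
$$
\E|Z|^{2p}\le\E\OO_\prec(\Delta)|Z|^{2p-1}+\E\Big|\sum_{x,y}w_{xy}s_{xy}Y_{yx}\partial_{xy}\Phi\Big|
+\sum_{j=1}^3\E\OO_\prec\big(W^{-1/2}\Xi^kb^{j-1}\big)\big(|Z|+\OO_\prec(\Delta)\big)^{2p-j}.
$$
In the last sum, $j-1$ is the number of factors of $\Phi$ hit by the two derivatives. By (b), the middle term is at most $\E\OO_\prec(\Delta^2)|Z|^{2p-2}$. Moreover $W^{-1/2}\Xi^kb^{j-1}\le\delta^3b^j\le\Delta^j$ for $j\le3$. H\"older's inequality now gives, for every $\tau>0$,
$$
\E|Z|^{2p}\le C_{p,\tau}N^\tau\sum_{j=1}^{2p}\Delta^j\big(\E|Z|^{2p}\big)^{1-\frac j{2p}},
$$
which implies $Z\prec\Delta$.

Finally, if $A$ is an atom, then $-(1+\mathbf 1_{x=y})\partial_{xy}Z$ is a sum of $2k+2$ entries $Y'_{yx}$ of chains of order $k+1$. The same is true for $\bar Z$. For admissible $w$, Lemma \ref{lem:pair} bounds the sums in (b) by $\sqrt\phi\,\Xi^{2k+2}$, which is at most $\Delta^2$ under the stated conditions.
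\end{proof}

\subsection{One resolvent.}
We first apply Lemma \ref{lem:moment} with $k=0$.

\begin{lemma}\label{lem:one}
We have $N^{-1}\tr G-m\prec\phi$, and $\tr AG\prec\Xi$ for every atom $A$.
\end{lemma}

\begin{proof}
Keep the notations $v,\Upsilon$ of \eqref{sce}, and note that
$$
\Upsilon_x=\sum_y(H_{xy}G_{yx}+s_{xy}G_{xx}G_{yy}),\qquad-\partial_{xy}G_{yx}=G_{xx}G_{yy}+\mathbf 1_{x\ne y}G_{yx}^2.
$$
Given a real vector $A$, let $B=(1-m^2S)^{-1}A$ and $w_{xy}=-mB_x$. Testing \eqref{sce} against $B$ gives
\begin{equation}\label{oneloop}
Z:=\langle A,v\rangle=\cD_w(G)-\sum_{x,y}w_{xy}s_{xy}\big(v_xv_y+\mathbf 1_{x\ne y}G_{yx}^2\big).
\end{equation}

First take $A=1/N$. Then $w_{xy}=\OO(1/N)$ and $\|RAR\|\le\phi$. By \eqref{RUR} and \eqref{ward},
$$
\sum_ys_{xy}|G_{yx}|^2\prec\phi,\qquad\sum_ys_{xy}|(GAG)_{yx}|^2\prec\phi^3.
$$
Together with Lemma \ref{lem:diag}, the first bound shows that the last sum in \eqref{oneloop} is $\OO_\prec(\phi)$. Since $|\partial_{xy}Z|\le2|(GAG)_{yx}|$, Cauchy--Schwarz bounds the sums in (b) by $\phi^2$. Lemma \ref{lem:moment} with $\alpha=\phi$ and $\delta=1$ gives the first claim.

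Now let $A$ be an atom. Then $Z=\tr AG$, and $w$ is admissible by Lemma \ref{lem:prop} (i). Suppose that $Z\prec\gamma$ uniformly in atoms, for some $\gamma\le1$; this is true for $\gamma=1$. By \eqref{diagpair} and Lemmas \ref{lem:diag} and \ref{lem:pair}, the last sum in \eqref{oneloop} is $\OO_\prec(\sqrt\phi\,\gamma+\Xi)$. Lemma \ref{lem:moment} with $\alpha=\sqrt\phi\,\gamma+\Xi$ and $\delta=1$ therefore improves $\gamma$ to $\sqrt\phi\,\gamma+\Xi$. As $\sqrt\phi\le N^{-\e}$, a bounded number of iterations gives $Z\prec\Xi$.
\end{proof}

\subsection{Two resolvents.}
We come to the step where the commutator is used.

\begin{lemma}\label{lem:two}
For every atom $A$ we have $\tr AG_1AG_2\prec M^{-1/3}\Xi^2$.
\end{lemma}

\begin{proof}
Let $Y=G_1AG_2$, $d_x=Y_{xx}$ and $Z=\tr AY=\langle A,d\rangle$. We have
$$
-\partial_{xy}Y_{yx}=(G_1)_{yy}d_x+(G_2)_{xx}d_y+\mathbf 1_{x\ne y}(G_1+G_2)_{yx}Y_{yx}.
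$$
We claim that, for every admissible $w$,
\begin{equation}\label{DJ}
\cD_w(Y)=\sum_{x,y}w_{xy}J_{xy}+\OO_\prec(\sqrt\phi\,\Xi^2),\qquad J_{xy}:=H_{xy}Y_{yx}+s_{xy}(m_1d_x+m_2d_y).
\end{equation}
We may assume that $w$ is local. The terms $(G_1+G_2)_{yx}Y_{yx}$ are covered by Lemma \ref{lem:pair}. The cost of replacing $(G_2)_{xx}$ by $m_2$ is \eqref{diagpair} with $u_x=(G_2)_{xx}-m_2$ and $u'=d$. Its four factors satisfy
$$
u_x\prec\sqrt\phi,\qquad|\langle A^x,d\rangle|\le\|RA^xR\|_{\HS}\|\widetilde Y\|_{\HS}\prec\Xi^2,\qquad
\langle A',u\rangle\prec\Xi,\qquad\frac1W\sum_{y\in I}|d_y|\prec\sqrt\phi\,\Xi.
$$
These bounds follow, in this order, from Lemma \ref{lem:diag}, from \eqref{chain}, from Lemma \ref{lem:one}, and from \eqref{ward} with $|d_y|\le\|\xi_y\|\|\widetilde Y\xi_y\|$. The replacement of $(G_1)_{yy}$ by $m_1$ is identical, since the transpose of a local weight is local. This proves \eqref{DJ}.

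The row and column sums of $J$ are explicit. Let $z_1,z_2$ be the spectral parameters of $G_1,G_2$. From $HY=z_1Y+AG_2$, $YH=z_2Y+G_1A$ and $z_i+m_i=-1/m_i$ we get
\begin{align*}
\sum_yJ_{xy}&=-m_1^{-1}\big((1-m_1m_2S)d\big)_x+A_x(G_2)_{xx},\\
\sum_xJ_{xy}&=-m_2^{-1}\big((1-m_1m_2S)d\big)_y+A_y(G_1)_{yy}.
\end{align*}
Test both identities against $B=(1-m_1m_2S)^{-1}A$. Since $\|B\|_\infty\prec1/W$ and $\sum_x|A_x|\le2$,
\begin{equation}\label{rowcol}
\sum_{x,y}B_xJ_{xy}=-\frac Z{m_1}+\OO_\prec(W^{-1}),\qquad\sum_{x,y}B_yJ_{xy}=-\frac Z{m_2}+\OO_\prec(W^{-1}).
\end{equation}
We choose
$$
w_{xy}=\begin{cases}
-m_1B_x&\text{if }\im z_1\im z_2>0,\\[1mm]
\dfrac{m_1m_2}{m_1-m_2}\,(B_x-B_y)&\text{if }\im z_1\im z_2<0.
\end{cases}
$$
By \eqref{mfacts}, $|1-m_1m_2|\ge c$ in the first case and $|m_1-m_2|\ge c$ in the second. So $w$ is admissible, by parts (i) and (ii) of Lemma \ref{lem:prop} respectively. In both cases \eqref{DJ} and \eqref{rowcol} give
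$$
Z-\cD_w(Y)\prec W^{-1}+\sqrt\phi\,\Xi^2\le2M^{-1}\Xi^2.
$$
We conclude by Lemma \ref{lem:moment} with $k=1$, $\alpha=\Xi$ and $\delta=M^{-1/3}$. Indeed $\delta^3\alpha=W^{-1/2}$, and $\delta^2\ge\sqrt\phi$ by \eqref{params}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
The bounds on $(R^2)_{xx}$ and $m_H-m$ are in Lemmas \ref{lem:diag} and \ref{lem:one}. For an atom $A$, insert \eqref{dyadic} twice in $\tr R^2AR^2A$. We get $\OO((\log N)^2)$ terms of the forms $\tr A^2$, $\tr A^2\im G$ and $\tr A\im G_1A\im G_2$. The first two are $\OO_\prec(1/W)$. The third is $\OO_\prec(M^{5/3}/W)$ by Lemma \ref{lem:two}. Hence $\|RAR\|_{\HS}\prec M^{5/6}W^{-1/2}$.
\end{proof}

\section{Eigenvalue and eigenvector estimates}\label{sec:conseq}

\subsection{Proof of Theorem \ref{thm:lsc}.}
Let $\eta=1/N$ and $\ell=E_2-E_1$. For real $\lambda$,
$$
\Big|\mathbf 1_{[E_1,E_2]}(\lambda)-\frac1\pi\im\int_{E_1+\ii\eta}^{E_2+\ii\eta}\frac{\rd z}{\lambda-z}\Big|\le\sum_{j=1,2}\frac{C\eta}{|\lambda-E_j-\ii\eta|}.
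$$
Summed over the eigenvalues, the right side is $C\eta\sum_j\tr R(E_j+\ii\eta)^2\prec1$. Integrated against $N\rho_{\rm sc}$, it is $\OO(\log N)$. It remains to bound $N\int(m_H-m)\,\rd z$ along the segment. Replace the segment by the other three sides of the rectangle whose top is at height $h=\min(1,\eta+\ell)$. Theorem \ref{thm:main} gives
$$
\#\{k:\lambda_k\in[E_1,E_2]\}-N\int_{E_1}^{E_2}\rho_{\rm sc}\prec1+\int_\eta^h\Big(\frac1y+N\theta\Big)\rd y+\ell\Big(\frac1h+N\theta\Big)\prec1+N\theta\ell.
$$
The theorem follows because $\theta\le N^{-3a/2}$.\qed

\subsection{Proof of Theorems \ref{thm:deloc} and \ref{thm:que}.}
If $|\lambda_k|\le2-\kappa$, there is $E\in N^{-1}\Z\cap[-2+\kappa,2-\kappa]$ with $|\lambda_k-E|\le1/N$. Then $\psi_k$ is an eigenvector of $R^2=R(E+\ii/N)^2$ with eigenvalue at least $N/2$. Hence, for every $x$ and $A$,
$$
N\psi_k(x)^2\le2(R^2)_{xx},\qquad N|\langle\psi_k,A\psi_k\rangle|\le2\|RAR\|.
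$$
For an arc with $|I|\ge W$ take $A=|I|^{-1}\mathbf 1_I-1/N$. By Lemma \ref{lem:atom}, $\at A\le CN/W$, so that $\|RAR\|\prec\theta$ by Theorem \ref{thm:main}. A union bound over $E$, $x$ and $I$ proves Theorem \ref{thm:que}. It also shows that, on an overwhelming event, $\|\psi_k\|_\infty^2\le N^{-1+\tau}$ whenever $|\lambda_k|\le2-\kappa$.

To pass from energies to indices, choose $\kappa'>0$ such that $[-2+\kappa',2-\kappa']$ has semicircle mass at least $1-\kappa/2$. By Theorem \ref{thm:lsc}, on an overwhelming event fewer than $\kappa N$ eigenvalues lie outside this interval. It then contains $\lambda_k$ for all $\kappa N\le k\le(1-\kappa)N$, and the previous bound with $\kappa'$ gives Theorem \ref{thm:deloc}.\qed

\section{A comparison with the GOE}\label{sec:comp}

We deduce Theorem \ref{thm:univ} by the method of Xu, Yang, Yau and Yin \cite{XYYY}, also used in \cite{YY,ER}: QUE allows one to add a small GOE component without changing the local statistics. Let $H^{\rm G}$ be an independent GOE matrix, with variances $(1+\mathbf 1_{x=y})/N$, and put
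$$
H_t=\sqrt{1-t}\,H+\sqrt t\,H^{\rm G},\qquad T=N^{-1+\omega},
$$
where $\omega>0$ is small, depending on $a$ and $k$. For a random symmetric matrix $X$ define
$$
\Sigma(X,E,\rho)=\E\sum_{i_1,\dots,i_k\ \rm distinct}O\big(N\rho(\lambda_{i_1}(X)-E),\dots,N\rho(\lambda_{i_k}(X)-E)\big).
$$
From now on $\rho=\rho_{\rm sc}(E)$. Theorem \ref{thm:univ} is equivalent to $\Sigma(H,E,\rho)=\Sigma(H^{\rm G},E,\rho)+\OO(N^{-c})$.

\subsection{Adding a GOE component.}
The bounds of Theorem \ref{thm:main} for $H$ are enough to control the whole interpolation.

\begin{lemma}\label{lem:comp}
If $\omega$ is small enough, then $\Sigma(H_T,E,\rho)=\Sigma(H,E,\rho)+\OO(N^{-a})$.
\end{lemma}

\begin{proof}
\emph{First step: reduction to resolvents.} By inclusion--exclusion, it suffices to treat sums over at most $k$ unrestricted indices. The Helffer--Sj\"ostrand formula of order four, applied in each variable, gives
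$$
O(\rho\,\mathbf a)=\int_{\C^k}\Omega(\zeta)\prod_j\frac{\rd^2\zeta_j}{a_j-\zeta_j},
$$
where $\Omega$ has compact support and $|\Omega|\le C\prod_j|\im\zeta_j|^4$. It is therefore enough to consider
$$
F(X)=\prod_j|\im\zeta_j|^4\,m_X(z_j),\qquad z_j=E+\zeta_j/N,\quad|\zeta_j|\le C,
$$
and to prove, uniformly in $\zeta$ and $0<t\le T$, that
\begin{equation}\label{deriv}
\Big|\frac{\rd}{\rd t}\E F(H_t)\Big|\le N^{1+C_k\omega}\theta.
\end{equation}
Indeed, integration over $[0,T]$ then gives $N^{(C_k+1)\omega}\theta\le N^{-a}$.

\emph{Second step: factorization.} Let $\eta_0=N^{-1+2\omega}$, $z_0=E+\ii\eta_0$ and $R=R(z_0)$, defined from $H$. Then $\|R\|^2\le1/\eta_0$, $\|RHR\|\le C/\eta_0$ and $\|R\|_{\HS}^2\prec N$. Write $H^{\rm G}=(\Gamma+\Gamma^T)/\sqrt{2N}$, where $\Gamma$ has independent standard Gaussian entries. Conditionally on $H$, the Chevet--Gordon inequality \cite{Gordon} states that $\E\|R\Gamma R\|\le2\|R\|\|R\|_{\HS}$. With Gaussian concentration this gives $\|RH^{\rm G}R\|\prec\eta_0^{-1/2}$, and so
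$$
\|R(H_t-H)R\|\prec\sqrt{T/\eta_0}=N^{-\omega/2}.
$$
Let $G_t(z)=(H_t-z)^{-1}$. By \eqref{pert}, on an overwhelming event $G_t(z_0)=RUR$ with $\|U\|\le2$. On that event, the identity
$$
G_t(z)=G_t(z_0)+(z-z_0)G_t(z_0)^2+(z-z_0)^2G_t(z_0)G_t(z)G_t(z_0)
$$
yields
\begin{equation}\label{factor}
G_t(z_j)=RU_jR,\qquad\|U_j\|\le CN^{2\omega}/|\im\zeta_j|.
\end{equation}
As in Lemma \ref{lem:moment}, this remains true if one variable $H_{xy}$ inside $H_t$ is multiplied by a number in $[0,1]$. Moreover
\begin{equation}\label{factor2}
N^{-1}G_t(z_j)^2=RU_j'R,\quad\text{where $U'_j=N^{-1}U_jR^2U_j$ has trace norm $\OO_\prec(1)\|U_j\|^2$.}
\end{equation}
In a derivative of $F$ of order at most three, each $z_j$ occurs in at most four resolvents. The prefactor of $F$ thus cancels all negative powers of $|\im\zeta_j|$, both in \eqref{factor} and in the trivial bound $N/|\im\zeta_j|$ used outside the overwhelming event. Since $(R^2)_{xx}\prec1$, these derivatives are $\OO_\prec(N^{C_k\omega})$.

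\emph{Third step: the time derivative.} Gaussian integration by parts for $H^{\rm G}$, and \eqref{ibp} for the $\OO(NW)$ nonzero entries of $H$, give
$$
\frac{\rd}{\rd t}\E F(H_t)=\frac12\sum_{x\le y}\Big(\frac{1+\mathbf 1_{x=y}}N-s_{xy}\Big)\E\,\partial_{xy}^2F(H_t)+\OO\big(N^{1+C_k\omega}W^{-1/2}\big).
$$
The error is acceptable because $W^{-1/2}\le\theta$. Terms with $x=y$ can be added or removed within the same error. For $x\ne y$, the derivative $\partial_{xy}^2F$ is a sum of terms $Y_{xy}Y'_{yx}$ and $Y_{xx}Y'_{yy}+Y_{yy}Y'_{xx}$, multiplied by the prefactor and the undifferentiated factors of $F$. Here $Y'=N^{-1}G_t(z_j)^2$, and $Y$ is $G_t(z_j)$ or some $N^{-1}G_t(z_l)^2$.

Symmetrize the sum in $x,y$, and let $A^x$ now be the vector $(s_{xy}-1/N)_y$. The sum over $y$ produces $(YA^xY')_{xx}$ or $Y_{xx}\tr A^xY'$. By Lemma \ref{lem:atom} and Theorem \ref{thm:main}, $\|RA^xR\|\prec\theta$. With \eqref{factor} and \eqref{factor2}, each $x$ therefore contributes $\OO_\prec(N^{C_k\omega}\theta)$. This proves \eqref{deriv}.
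\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}.}
We use the following result. It is \cite[Theorem 2.2]{LSY}, applied at energy zero to a diagonalization of $V-E$.

\begin{theorem}[Landon, Sosoe and Yau]\label{thm:LSY}
Fix $\sigma>0$. Let $N^{-1+\sigma}\le g\le N^{-\sigma}$, $r\le N^{-\sigma}$ and $N^\sigma g\le T\le N^{-\sigma}r^2$. Let $V$ be a deterministic real symmetric matrix with $\|V\|\le N^C$ and
$$
c\le\im m_V(z)\le C\qquad\text{for }|\re z-E|\le r,\quad g\le\im z\le10.
$$
Let $m_{\rm fc}$ be the Stieltjes transform solving $m_{\rm fc}(z)=m_V(z+Tm_{\rm fc}(z))$, and let $\rho_{\rm fc}=\pi^{-1}\im m_{\rm fc}(E+\ii0)$. Then, for some $c'>0$,
$$
\Sigma(V+\sqrt TH^{\rm G},E,\rho_{\rm fc})=\Sigma(H^{\rm G},0,\rho_{\rm sc}(0))+\OO(N^{-c'}).
$$
\end{theorem}

We condition on $H$ and take $V=\sqrt{1-T}H$, $g=N^{-1+\omega/2}$ and $r=N^{-1/4}$. By Theorem \ref{thm:main} and a union bound over a fine grid, on an overwhelming event we have $\|V\|\le N$ and
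\begin{equation}\label{mV}
m_V(z)=m(z)+\OO(N^{-\omega/4})\qquad\text{for }|\re z-E|\le r,\quad g\le\im z\le1/2.
\end{equation}
For $1/2\le\im z\le10$, $\im m_V(z)$ is comparable to its value at height $1/2$. So Theorem \ref{thm:LSY} applies on this event, and the complement contributes $\OO(N^{-D})$ to $\Sigma$.

Next we compare $\rho_{\rm fc}$ with $\rho$. Let $z=E+\ii\eta$ with $0<\eta\le1/4$, and $u=z+Tm_{\rm fc}(z)$. By Cauchy--Schwarz, $|m_{\rm fc}(z)|^2\le\im m_V(u)/\im u\le1/T$, so that $|u-z|\le\sqrt T$. Whenever $\im u\ge g$, \eqref{mV} gives $m_{\rm fc}(z)=m(z)+\OO(N^{-\omega/4})$, and then $\im u\ge cT\ge2g$. By continuity from $\eta=1/4$, this holds for all $\eta$. Thus $\rho_{\rm fc}=\rho+\OO(N^{-\omega/4})$.

Replacing $\rho_{\rm fc}$ by $\rho$ changes the test function by at most $CN^{-\omega/4}O'$, for a fixed nonnegative $O'\in C_c^\infty(\R^k)$. The statistic of $O'$ is bounded for the GOE, hence also for $V+\sqrt TH^{\rm G}$ by Theorem \ref{thm:LSY}. We obtain
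\begin{equation}\label{final}
\Sigma(H_T,E,\rho)=\Sigma(H^{\rm G},0,\rho_{\rm sc}(0))+\OO(N^{-c}).
\end{equation}
A GOE matrix divided by $\sqrt{1+1/N}$ satisfies Definition \ref{def:band} with $W=\lfloor N/3\rfloor$. So \eqref{mV} and \eqref{final} also hold when $H$ is a GOE matrix, in which case $H_T$ is again a GOE matrix. Subtracting the two instances of \eqref{final} and using Lemma \ref{lem:comp} gives $\Sigma(H,E,\rho)=\Sigma(H^{\rm G},E,\rho)+\OO(N^{-c})$.\qed

\end{document}
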